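\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\bddlin}{\mathscr L}
\newcommand{\fx}{\mathfrak e}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\so}{\operatorname{so}}
\newcommand{\HT}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\aveL}{\textit{\L}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}

\begin{document}

\title[Unbounded Hilbert transforms with operator-valued weights]
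{Unbounded Hilbert transforms with operator-valued $A_p$ weights in Banach spaces:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyt\"onen, Li, Yang, and Yuan have shown that every infinite-dimensional Banach space carries an operator-valued $A_p$ weight $V$ such that the Hilbert transform is unbounded on $L^p(V)$. Their argument separates non-UMD spaces from $K$-convex ones, and it imports a finite-dimensional counterexample from earlier work. We give a short proof by one construction, which serves all spaces and all $p\in(1,\infty)$ at once. The finite-dimensional example is written down and verified directly, and Dvoretzky's theorem is the only input from the geometry of Banach spaces. The companion theorem on commutators with strong-operator BMO symbols follows from the same estimates.
\end{abstract}

\maketitle

\section{Introduction}

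The $A_p$ condition characterises the weighted $L^p$ boundedness of the Hilbert transform $\HT$, both for scalar weights \cite{HMW} and for matrix weights \cite{NT,TV,Volberg}. For $p=2$ and an infinite-dimensional Hilbert space, Gillespie--Pott--Treil--Volberg \cite{GPTV:00,GPTV:04} found that it is no longer sufficient. Hyt\"onen--Li--Yang--Yuan \cite{HLYY} recently proved that infinite dimension alone forces this failure: for {\em every} infinite-dimensional Banach space $\fX$ and every $p\in(1,\infty)$,
\begin{enumerate}[\rm(i)]
\item\label{it:H} there is an operator-valued $A_p$ weight $V$ such that $\HT$ is unbounded on $L^p(V)$ (\cite[Theorem 10.1]{HLYY}; Theorem \ref{thm:H} below);
\item\label{it:comm} there is a function $B$, lying in strong-operator $\BMO$ together with its adjoint, such that $[B,\HT]$ is unbounded on $L^p(\R;\fX)$ (\cite[Theorem 9.1]{HLYY}; Theorem \ref{thm:comm} below).
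\end{enumerate}
Our purpose is to give a simpler proof of \eqref{it:H}, with \eqref{it:comm} obtained on the way. The paper \cite{HLYY} also develops a theory of operator-weighted Besov and Triebel--Lizorkin spaces, which we do not treat here.

\subsection{The earlier proof}

To our knowledge, the only previous proof of \eqref{it:H} for general $\fX$ is that of \cite{HLYY}. Spaces without the UMD property are covered by Bourgain's theorem \cite{Bou}. The remaining spaces are $K$-convex, so they contain uniformly complemented Euclidean subspaces by Figiel--Tomczak-Jaegermann \cite{FTJ}. On these subspaces one places the matrix symbols of Nazarov--Pisier--Treil--Volberg \cite[Theorem 1.2]{NPTV}, whose existence is quoted. The symbols are then localised by a Whitney-type extension, converted into weights, and joined together.

\subsection{The present proof}

We use none of these results, thanks to two observations.
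\begin{enumerate}[\rm(a)]
\item {\em The matrix symbol can be taken to be}
\begin{equation*}
  M_n(x)=\Big(\frac{\sin(2^{j+1}\pi x)\sin(2^{k+1}\pi x)}{\abs{j-k}}\,\one_{j\neq k}\Big)_{j,k=1}^n.
\end{equation*}
Its oscillation is estimated by cutting the matrix into blocks, and one test function shows the growth $\log n$ of the commutator for all $p$. Since $M_n$ vanishes at the integers, these symbols can be put side by side without any extension procedure.
\item {\em Projections are not needed.} It is enough to have a quotient map $W_n$ from $\fX$ onto $\ell^2_n$ and an embedding $U_n$ of $\ell^2_n$ into $\fX$, and Dvoretzky's theorem provides both in any infinite-dimensional space. We can also arrange that $W_mU_n=0$ for all $m,n$. The weight is then $V=I+U_nM_nW_n$ on $[n,n+1)$, and its inverse is obtained by changing a sign.
\end{enumerate}

Several ideas are borrowed. Lacunary oscillations with coefficients $1/(j-k)$ go back to the counterexample of Nazarov--Treil--Volberg \cite{NTV} to the Carleson embedding theorem; see Rydhe \cite{Rydhe} for an analytic version. Multiplying a fixed matrix on both sides by an oscillating diagonal matrix appears in Mei's work on paraproducts \cite{Mei}, where the example is credited to discussions with Pisier. The growth $\log n$ itself is known from \cite{NPTV}. The weight $I+B$ is a coordinate-free form of the triangular weight of \cite[Lemma 2.1]{GPTV:01}; see also \cite[Lemma 10.2]{HLYY}. The plan of placing Euclidean examples on separate unit intervals is that of \cite{HLYY}, and applying Dvoretzky's theorem to both $\fX$ and $\fX^*$ is a familiar device in Banach space theory.

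Section \ref{sec:def} fixes the setting, Section \ref{sec:matrix} deals with $M_n$, and Sections \ref{sec:comm} and \ref{sec:H} prove \eqref{it:comm} and \eqref{it:H}, respectively.

\section{Definitions and classical tools}\label{sec:def}

The scalar field $\K$ is real or complex. We give $\K^n$ the Euclidean norm $\abs{\,\cdot\,}$ and identify it with its dual through $\xi\cdot\zeta=\sum_k\xi_k\zeta_k$, so that the adjoint of a matrix is its transpose. For a bounded interval $Q$, we write $\aveL^q(Q)$ for the $L^q$ space of the measure $dx/\abs{Q}$. Implicit constants depend at most on the exponents $p$ and $q$.

For $V:\R\to\bddlin(\fX)$ with invertible values, let $V^{-*}:=(V^{-1})^*$ and $\Norm{u}{L^p(V)}:=\Norm{Vu}{L^p(\R;\fX)}$. For $\fx\in\fX$ and $\fx^*\in\fX^*$, put
\begin{equation*}
  \rho_{\aveL^p(Q,V)}(\fx):=\Norm{V(\cdot)\fx}{\aveL^p(Q)},\qquad
  \rho^*_{\aveL^p(Q,V)}(\fx^*):=\sup_{\fx\neq0}\frac{\abs{\pair{\fx}{\fx^*}}}{\rho_{\aveL^p(Q,V)}(\fx)}.
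\end{equation*}

\begin{definition}[{\cite[Definition 4.5]{HLYY}, after \cite{NT,Volberg}}]
Let $p\in(1,\infty)$. We write $V\in\A_p(\R;\bddlin(\fX))$ if there is a constant $C$ such that
\begin{equation}\label{eq:Ap}
  \rho_{\aveL^{p'}(Q,V^{-*})}(\fx^*)\leq C\rho^*_{\aveL^p(Q,V)}(\fx^*)
\end{equation}
for all bounded intervals $Q$ and all $\fx^*\in\fX^*$.
\end{definition}

The definition in \cite{HLYY} also includes measurability and local integrability requirements. They hold automatically when $V$ and $V^{-1}$ are norm-continuous, as they will be here. We write $B\in\BMO_{\so}(\R;\bddlin(\fX))$ if $B(\cdot)\fx\in\BMO(\R;\fX)$ uniformly over $\Norm{\fx}{}\leq1$.

The Hilbert transform is the Fourier multiplier with symbol $-i\operatorname{sgn}\omega$. We only apply it to $L^2$ functions with values in a finite-dimensional subspace. On these it acts coordinatewise and commutes with constant linear maps. A {\em step function} is a finite sum of terms $\one_Q\fx$ with bounded intervals $Q$.

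Besides Plancherel's theorem, we need three textbook facts.
\begin{enumerate}[\rm(A)]
\item {\em Dvoretzky's theorem} (\cite{Dvo}; \cite[Chapter 19]{DJT}). For every infinite-dimensional Banach space $\fY$ and every $n$, there is a linear map $U:\K^n\to\fY$ with $\abs{\xi}\leq\Norm{U\xi}{}\leq2\abs{\xi}$ for all $\xi$.
\item {\em Hilbert's inequality} \cite[Chapter IX]{HLP}. The matrix $\big(\frac1{a+b-1}\big)_{a,b\geq1}$ has norm at most $\pi$ on $\ell^2$.
\item {\em Zygmund's inequality} \cite[Chapter V, \S8]{Zyg}. For $q\in[2,\infty)$ and every finite sequence of scalars,
\begin{equation*}
  \Big\|\sum_{k\geq1}a_k\sin(2^{k+1}\pi\,\cdot)\Big\|_{L^q(0,1)}\lesssim\Big(\sum_{k\geq1}\abs{a_k}^2\Big)^{\frac12}.
\end{equation*}
\end{enumerate}

\section{A matrix-valued symbol}\label{sec:matrix}

Fix $n\geq1$. Let $\lambda_k:=2^{k+1}\pi$, $s_k(x):=\sin\lambda_kx$, and $c_k(x):=\cos\lambda_kx$. Let $T=(t_{jk})_{j,k=1}^n$ have entries $t_{jk}:=1/\abs{j-k}$ for $j\neq k$ and $t_{jj}:=0$, and define
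\begin{equation*}
  S(x):=\operatorname{diag}(s_1(x),\ldots,s_n(x)),\qquad M_n(x):=S(x)TS(x).
\end{equation*}
The function $M_n$ is smooth, symmetric, $1$-periodic, and zero at the integers. We have $\Norm{S(x)}{}\leq1$, and $\sum_kt_{jk}^2\leq\pi^2/3<4$ for each $j$. Comparison with the Hilbert--Schmidt norm therefore gives
\begin{equation}\label{eq:crude}
  \Norm{M_n(x)}{}\leq\Norm{T}{\mathrm{HS}}\leq2\sqrt n.
\end{equation}

Let $m\geq0$, let $J$ be a dyadic interval of length $2^{-m}$, and let $\xi\in\K^n$ satisfy $\xi_k=0$ for $k\leq m$. Rescaling $J$ onto $[0,1)$ turns $s_k$ into $s_{k-m}$ for $k>m$. Hence the triangle inequality in $\aveL^{q/2}(J)$ and Zygmund's inequality give
\begin{equation}\label{eq:high}
  \Norm{TS(\cdot)\xi}{\aveL^q(J)}^2
  \leq\sum_j\Big\|\sum_{k>m}t_{jk}\xi_ks_k\Big\|_{\aveL^q(J)}^2
  \lesssim\sum_{j,k}t_{jk}^2\abs{\xi_k}^2\lesssim\abs{\xi}^2
\end{equation}
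for $q\in[2,\infty)$. By H\"older's inequality, the resulting bound holds for all $q\in[1,\infty)$.

The first lemma says that, at every scale, $M_n$ is a slowly varying function plus a function that is bounded on average.

\begin{lemma}\label{lem:split}
For every integer $m\geq0$, there is a splitting $M_n=L_{n,m}+R_{n,m}$ into smooth symmetric matrix functions such that
\begin{enumerate}[\rm(i)]
\item\label{it:L} $L_{n,m}$ vanishes at the integers, $L_{n,0}=0$, and $\Norm{L_{n,m}'(x)}{}\lesssim2^m$ for all $x$;
\item\label{it:R} $\Norm{R_{n,m}(\cdot)\xi}{\aveL^q(J)}\lesssim\abs{\xi}$ for all $q\in[1,\infty)$, all $\xi\in\K^n$, and all dyadic intervals $J$ of length $2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the coordinates $k\leq m$, and $P^\perp:=I-P$. Both commute with $S(x)$. We take
\begin{equation*}
  L_{n,m}:=PM_nP,\qquad R_{n,m}:=M_n-L_{n,m}=S(P^\perp TP)S+STSP^\perp.
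\end{equation*}

\eqref{it:L}: The first two claims are clear. The derivative $L_{n,m}'$ is the sum of $(PS'T)SP$ and its transpose, and $\Norm{PS'T}{\mathrm{HS}}^2\leq4\sum_{j\leq m}\lambda_j^2\lesssim4^m$.

\eqref{it:R}: The nonzero entries of $P^\perp TP$ have indices $j=m+a$ and $k=m+1-b$ with $a,b\geq1$, and they equal $1/(a+b-1)$. Thus $\Norm{P^\perp TP}{}\leq\pi$ by Hilbert's inequality. The other term is handled by \eqref{eq:high} with $P^\perp\xi$ in place of $\xi$.
\end{proof}

The second lemma provides the test function. The point is that $s_kc_k$ has mean zero, whereas $s_k^2$ does not, and $\HT$ turns cosines into sines.

\begin{lemma}\label{lem:test}
There is a step function $h_n:\R\to\R^n$, vanishing outside $[0,1)$, such that $\abs{h_n}\leq1$ and
\begin{equation*}
  \Norm{M_nh_n}{L^q(\R)}\lesssim1\quad\forall\ q\in[1,\infty),\qquad
  \Norm{M_n\HT h_n}{L^1(0,1)}\geq\tfrac12\log n-5.
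\end{equation*}
\end{lemma}

\begin{proof}
Consider the functions
\begin{equation*}
  f:=n^{-\frac12}\one_{[0,1)}\,(c_k)_{k=1}^n,\qquad g:=n^{-\frac12}\one_{[0,1)}\,(s_k)_{k=1}^n,
\end{equation*}
which satisfy $\abs{f},\abs{g}\leq1$. Freezing $f$ on the intervals of a fine partition of $[0,1)$, we get a step function $h_n$ with $\abs{h_n}\leq1$ and $\abs{h_n-f}\leq n^{-\frac12}\one_{[0,1)}$.

Let $\eta:=n^{-\frac12}(1,\ldots,1)$. On $[0,1)$, the double angle formula gives
\begin{equation*}
  M_n(x)f(x)=\tfrac12S(x)TS(2x)\eta.
\end{equation*}
So $\Norm{M_nf}{L^q(\R)}\lesssim1$ by periodicity and \eqref{eq:high} with $m=0$. As $\abs{M_n(h_n-f)}\leq2\cdot\one_{[0,1)}$ by \eqref{eq:crude}, the first estimate follows.

Next we compare $\HT h_n$ with $g$. The Fourier transform of $\phi_k(x):=\one_{[0,1)}(x)e^{i\lambda_kx}$ is bounded by $2/\abs{\omega-\lambda_k}$, and $\HT+i$ has the symbol $2i\one_{\omega<0}$. The real part of $(\HT+i)\phi_k$ is $\HT(\one_{[0,1)}c_k)-\one_{[0,1)}s_k$, so Plancherel's theorem gives
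\begin{equation*}
  \Norm{\HT(\one_{[0,1)}c_k)-\one_{[0,1)}s_k}{L^2}^2
  \leq\frac1{2\pi}\int_{-\infty}^0\frac{16\,d\omega}{(\lambda_k-\omega)^2}=\frac8{\pi\lambda_k}\leq2^{-k}.
\end{equation*}
Summing over $k$, we find $\Norm{\HT f-g}{L^2}\leq n^{-\frac12}$, and hence $\Norm{\HT h_n-g}{L^2}\leq2n^{-\frac12}$. By \eqref{eq:crude},
\begin{equation}\label{eq:error}
  \Norm{M_n(\HT h_n-g)}{L^1(0,1)}\leq4.
\end{equation}

Finally, $\int_0^1s_j^2s_k^2=\frac14\int_0^1(1-c_{j+1})(1-c_{k+1})=\frac14$ for $j\neq k$. Since $\abs{g}\leq1$,
\begin{equation*}
  \Norm{M_ng}{L^1(0,1)}\geq\int_0^1M_ng\cdot g=\frac1{4n}\sum_{j,k}t_{jk}
  =\frac1{2n}\sum_{d=1}^n\frac{n-d}{d}\geq\frac{\log n-1}2.
\end{equation*}
Together with \eqref{eq:error}, this proves the second estimate.
\end{proof}

\section{Unbounded commutators}\label{sec:comm}

From now on, $\fX$ is an arbitrary infinite-dimensional Banach space. In this section we construct the symbol $B$ and prove:

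\begin{theorem}\label{thm:comm}
There is $B\in\BMO_{\so}(\R;\bddlin(\fX))$ with $B^*\in\BMO_{\so}(\R;\bddlin(\fX^*))$ such that $[B,\HT]$ is unbounded on $L^p(\R;\fX)$ for every $p\in(1,\infty)$.
\end{theorem}

We first choose the maps that carry the matrices $M_n$ over to $\fX$.

\begin{lemma}\label{lem:UW}
There are operators $U_n:\K^n\to\fX$ and $W_n:\fX\to\K^n$, $n\geq1$, of norm at most $2$, such that
\begin{enumerate}[\rm(i)]
\item\label{it:U} $\Norm{U_n\xi}{}\geq\abs{\xi}$ for all $\xi\in\K^n$;
\item\label{it:W} whenever $\abs{\xi}\leq1$, we have $\xi=W_n\fx$ for some $\fx\in\fX$ with $\Norm{\fx}{}\leq2$;
\item\label{it:WU} $W_mU_n=0$ for all $m,n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $U_1,W_1,U_2,W_2,\ldots$ in this order. Dvoretzky's theorem in $\bigcap_{m<n}\ker W_m\subseteq\fX$ gives $U_n$. The same theorem in $\bigcap_{m\leq n}\ker U_m^*\subseteq\fX^*$ gives functionals $\fx_1^*,\ldots,\fx_n^*$ in this subspace such that $\abs{\xi}\leq\Norm{\sum_k\xi_k\fx_k^*}{}\leq2\abs{\xi}$. Both subspaces are closed and of finite codimension, hence infinite-dimensional. Put $W_n\fx:=(\pair{\fx}{\fx_k^*})_{k=1}^n$, so that $W_n^*\xi=\sum_k\xi_k\fx_k^*$. The norm bounds, \eqref{it:U}, and \eqref{it:WU} hold by construction.

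For \eqref{it:W}, let $E$ be the image under $W_n$ of the unit ball of $\fX$. It is convex and balanced, and $\sup_{\zeta\in E}\abs{\zeta\cdot\xi}=\Norm{W_n^*\xi}{}\geq\abs{\xi}$ for all $\xi$. By the separation theorem, $\overline E$ contains the Euclidean unit ball. A convex subset of $\K^n$ contains the interior of its closure, so $E$ contains the ball of radius $\frac12$.
\end{proof}

Let $\mathscr N\subset\bddlin(\fX)$ consist of the operators $U_nGW_n$, where $n\geq1$ and $G$ is an $n\times n$ matrix. By Lemma \ref{lem:UW}\eqref{it:WU},
\begin{equation}\label{eq:nil}
  \text{the product of any two elements of $\mathscr N$ is zero.}
\end{equation}
With $J_n:=[n,n+1)$, we define $B:\R\to\mathscr N$ by
\begin{equation}\label{eq:B}
  B(x):=\begin{cases}U_nM_n(x)W_n, & x\in J_n,\ n\geq1,\\ 0, & x<1.\end{cases}
\end{equation}
This function is norm-continuous, since each $M_n$ vanishes at the integers.

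\begin{proposition}\label{prop:osc}
For every bounded interval $Q$, there is $B_Q\in\mathscr N$ such that
\begin{equation*}
  \Norm{(B(\cdot)-B_Q)\fx}{\aveL^q(Q)}\lesssim\Norm{\fx}{},\qquad
  \Norm{(B(\cdot)-B_Q)^*\fx^*}{\aveL^q(Q)}\lesssim\Norm{\fx^*}{}
\end{equation*}
for all $q\in[1,\infty)$, $\fx\in\fX$, and $\fx^*\in\fX^*$.
\end{proposition}

\begin{proof}
Let $m\geq0$ be the least integer with $2^{-m}\leq\abs{Q}$. Write $B=L+R$, where $L$ and $R$ are given by \eqref{eq:B} with $L_{n,m}$ and $R_{n,m}$ in place of $M_n$. Set $B_Q:=L(x_Q)$, where $x_Q$ is the centre of $Q$.

By Lemma \ref{lem:split}\eqref{it:L}, the function $L$ is continuous across the integers, and hence Lipschitz on all of $\R$ with constant $\lesssim2^m$. Either $m=0$ and $L=0$, or else $2^m\abs{Q}<2$. In both cases, $\Norm{L(x)-B_Q}{}\lesssim1$ for $x\in Q$.

The dyadic intervals $J$ of length $2^{-m}$ that meet $Q$ have total length at most $3\abs{Q}$. On each of them, either $R=0$ or, for a single $n$,
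\begin{equation*}
  R=U_nR_{n,m}W_n,\qquad R^*=W_n^*R_{n,m}U_n^*,
\end{equation*}
where we used the symmetry of $R_{n,m}$. Lemma \ref{lem:split}\eqref{it:R} gives $\Norm{R(\cdot)\fx}{\aveL^q(J)}\lesssim\Norm{\fx}{}$ and $\Norm{R(\cdot)^*\fx^*}{\aveL^q(J)}\lesssim\Norm{\fx^*}{}$. Summing the integrals over $J$, we get the same bounds on $Q$.
\end{proof}

\begin{proposition}\label{prop:test}
For every $n\geq1$, there is a step function $u_n:\R\to\fX$ with $\Norm{u_n(x)}{}\leq2\cdot\one_{J_n}(x)$ such that, for all $q\in[1,\infty)$,
\begin{equation*}
  \Norm{Bu_n}{L^q(\R)}+\Norm{\HT(Bu_n)}{L^2(\R)}\lesssim1,\qquad
  \Norm{B\HT u_n}{L^1(J_n)}\geq\tfrac12\log n-5.
\end{equation*}
\end{proposition}

\begin{proof}
Lifting the finitely many values of $h_n$ by Lemma \ref{lem:UW}\eqref{it:W}, we obtain a step function $u_n$ with the stated pointwise bound and with $W_nu_n(x+n)=h_n(x)$. Since $M_n$ is periodic, and $\HT$ commutes with translations and constant linear maps,
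\begin{align*}
  (Bu_n)(x+n)&=U_n(M_nh_n)(x), && x\in\R,\\
  \HT(Bu_n)(x+n)&=U_n\HT(M_nh_n)(x), && x\in\R,\\
  (B\HT u_n)(x+n)&=U_n(M_n\HT h_n)(x), && x\in[0,1).
\end{align*}
The claims now follow from Lemma \ref{lem:test}, the bounds $\abs{\xi}\leq\Norm{U_n\xi}{}\leq2\abs{\xi}$, and the fact that $\HT$ is an isometry of $L^2(\R;\K^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Proposition \ref{prop:osc} contains the two $\BMO$ conditions. By Proposition \ref{prop:test} and $\abs{J_n}=1$, we have $\Norm{u_n}{L^p(\R)}\leq2$, while
\begin{equation*}
  \Norm{[B,\HT]u_n}{L^p(\R)}\geq\Norm{B\HT u_n}{L^1(J_n)}-\Norm{\HT(Bu_n)}{L^2(\R)}\longrightarrow\infty.\qedhere
\end{equation*}
\end{proof}

\section{Unbounded Hilbert transforms}\label{sec:H}

We can now prove the main result. Its statement is slightly stronger than \cite[Theorem 10.1]{HLYY}, in that the weight is continuous and does not depend on $p$.

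\begin{theorem}\label{thm:H}
Let $\fX$ be an infinite-dimensional Banach space. There is a norm-continuous weight $V:\R\to\bddlin(\fX)$ such that, for every $p\in(1,\infty)$, we have $V\in\A_p(\R;\bddlin(\fX))$ and the Hilbert transform is unbounded on $L^p(V)$, even on step functions.
\end{theorem}

\begin{proof}
Let $V:=I+B$ with $B$ from \eqref{eq:B}. By \eqref{eq:nil}, $V^{-1}=I-B$, so both $V$ and $V^{-1}$ are norm-continuous. Fix $p\in(1,\infty)$.

\subsubsection*{The $\A_p$ condition}

Given a bounded interval $Q$, let $A_Q:=I+B_Q$ with $B_Q$ from Proposition \ref{prop:osc}. By \eqref{eq:nil}, $A_Q^{-1}=I-B_Q$ and
\begin{equation*}
  V(x)=\big[I+(B(x)-B_Q)\big]A_Q,\qquad V(x)^{-1}=A_Q^{-1}\big[I-(B(x)-B_Q)\big].
\end{equation*}
We take adjoints in the second identity and apply Proposition \ref{prop:osc} with $q=p$ and $q=p'$. This gives
\begin{equation*}
  \rho_{\aveL^p(Q,V)}(\fx)\lesssim\Norm{A_Q\fx}{},\qquad
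  \rho_{\aveL^{p'}(Q,V^{-*})}(\fx^*)\lesssim\Norm{A_Q^{-*}\fx^*}{}.
\end{equation*}
Consequently,
\begin{equation*}
  \rho_{\aveL^{p'}(Q,V^{-*})}(\fx^*)\lesssim\Norm{A_Q^{-*}\fx^*}{}
  =\sup_{\fx\neq0}\frac{\abs{\pair{\fx}{\fx^*}}}{\Norm{A_Q\fx}{}}
  \lesssim\rho^*_{\aveL^p(Q,V)}(\fx^*),
\end{equation*}
which is \eqref{eq:Ap}.

\subsubsection*{Failure of the weighted estimate}

Suppose that $\Norm{\HT u}{L^p(V)}\leq N\Norm{u}{L^p(V)}$ for some finite $N$ and all step functions $u$. Let $u_n$ be as in Proposition \ref{prop:test}. Then
\begin{equation*}
  \Norm{V\HT u_n}{L^p(J_n)}\leq N\Norm{u_n+Bu_n}{L^p(\R)}\lesssim N.
\end{equation*}
The translate $v_n:=u_n(\cdot+n)$ vanishes outside $[0,1)$, and $V=I$ on $[0,1)$. Therefore
\begin{equation*}
  \Norm{\HT u_n}{L^p(J_n)}=\Norm{V\HT v_n}{L^p(0,1)}\leq N\Norm{v_n}{L^p(V)}\leq2N.
\end{equation*}
Subtracting and using Proposition \ref{prop:test} once more, we arrive at
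\begin{equation*}
  \tfrac12\log n-5\leq\Norm{B\HT u_n}{L^1(J_n)}\leq\Norm{V\HT u_n-\HT u_n}{L^p(J_n)}\lesssim N
\end{equation*}
for all $n$, which is impossible.
\end{proof}

\end{document}
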